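# Inapproximability of Geometric Thickness and Antithickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric thickness of a graph is the least number of crossing-free layers in a straight-line drawing of it. We prove that it is NP-hard to approximate within any constant factor. Under the Exponential Time Hypothesis, it cannot be approximated within $N^{a/(\log\log N)^2}$ on $N$-vertex graphs, for some $a>0$. The best earlier hardness factor known to us is $3/2$. The same results hold for geometric antithickness. Our starting point is the recently announced constant-factor hardness of Uniform Sparsest Cut, and the Small Set Expansion Conjecture can be used in its place.

## 1 Introduction

Many graph parameters ask for the best arrangement of the vertices along a line, and their hardness is closely tied to graph expansion. Austrin, Pitassi and Wu [APW11] showed that the Small Set Expansion (SSE) Conjecture rules out constant-factor approximations for a whole family of them. Their idea is that a graph which splits into weakly connected parts can be laid out one part at a time, whereas every layout of an expanding graph pays for a large cut. They carry this gap from edges to vertices by taking an incidence graph and duplicating one of its sides.

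In this paper we apply that idea to arrangements in the plane. A planar point set has no distinguished order, so there is no sequence of cuts to charge. We show that a sufficiently strong form of expansion makes every drawing expensive all the same.

Our proofs use one external hardness result, stated as Theorem 2.3. It comes from two recent preprints [OAI26, Bon26]. A reader who prefers not to rely on them may assume the SSE Conjecture instead (Remark 2.5).

### 1.1 Geometric Thickness

The *geometric thickness* $\mathrm{gt}(G)$, introduced by Kainen [Kai73] and studied systematically in [DEH00], is the least number of colors in a straight-line drawing of $G$ in which edges of the same color do not cross. Allowing curved edges gives the classical *thickness*. Requiring the vertices to be in convex position gives the *book thickness* $\mathrm{bt}(G)\ge \mathrm{gt}(G)$.

Thickness is within a factor 3 of arboricity, so it has a constant-factor approximation. To our knowledge, it has remained open whether geometric thickness has one. A factor $O(\sqrt N)$ follows by comparing Malitz's bound $\mathrm{bt}(G)=O(\sqrt{|E|})$ [Mal94] with Euler's formula. In the other direction, recognizing geometric thickness two is NP-hard [DGM16], which excludes only factors below $3/2$.

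We answer the question in the negative.

**Theorem 1.1.** *For every $K>1$, given a bipartite graph $G$ and a number $T>0$, it is NP-hard to distinguish $\mathrm{bt}(G)\le T$ from $\mathrm{gt}(G)>KT$. In particular, geometric thickness is NP-hard to approximate within any constant factor.*

A stronger assumption gives an almost polynomial factor.

**Theorem 1.2.** *Suppose that, for some $\epsilon>0$, 3SAT cannot be solved in deterministic time $O(2^{n^\epsilon})$. Then there is an $a>0$ such that no polynomial-time algorithm approximates the geometric thickness of $N$-vertex bipartite graphs within $N^{a/(\log\log N)^2}$.*

### 1.2 Geometric Antithickness

Dujmović and Wood [DW18] studied the opposite requirement, in which every two edges of the same color must meet. The least number of colors in such a straight-line drawing is the *geometric antithickness* $\mathrm{ga}(G)$. Restricting to convex position gives the *convex antithickness* $\mathrm{ca}(G)$. We know of no earlier hardness of approximation for $\mathrm{ga}$.

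**Theorem 1.3.** *Theorems 1.1 and 1.2 hold with $\mathrm{ca}$ and $\mathrm{ga}$ in place of $\mathrm{bt}$ and $\mathrm{gt}$.*

### 1.3 The Connection: Bipartite Expansion

Both parameters are governed by the neighborhoods of large sets in a bipartite graph. Suppose one side splits into few parts, each with a small neighborhood. After duplicating the other side, we can draw the parts consecutively on a circle using few colors.

Conversely, consider any drawing of a bipartite graph with $H$ vertices on its smaller side. We find $H$ regions, each containing an $\Omega(H^{-6})$ fraction of the larger side, which behave like single points as far as crossings are concerned. If each region has many neighbors, then counting edges shows that many colors are needed.

### 1.4 Previous Work

The closest work on the hardness side is [APW11], which builds on Raghavendra, Steurer and Tulsiani [RST12]. Bonnet [Bon26] recently derived NP-hardness for treewidth and several other layout parameters from the sparsest cut theorem of [OAI26]. Neither [APW11] nor [Bon26] treats drawings. For multigraphs, computing geometric thickness exactly is $\exists\mathbb R$-complete [FKM+24].

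Large geometric thickness has been established for incidence graphs by Ramsey theory [Epp04], and for bounded-degree graphs by counting [BMW06]. Our regions are a variant of the same-type lemma of Bárány and Valtr [BV98].

Bipartite gaps like our intermediate Theorem 4.1 were obtained by Bansal and Khot [BK09] from a strengthened Unique Games Conjecture, and by Manurangsi [Man18] from the SSE Conjecture. We use that theorem only as a tool and prove the version we need. The proof adapts Talagrand's induction for product measures [Tal95]. The amplification steps use expander walks as in [AFWZ95], and an induction modeled on Pajor's proof of the Sauer–Shelah lemma.

### 1.5 Organization

Section 2 gives the definitions and the source of hardness, and Section 3 outlines the reductions. Section 4 establishes a gap for bipartite expansion, which Section 5 amplifies. Section 6 contains the geometric argument and proves the three theorems. Section 7 lists open problems.

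## 2 Definitions and Preliminaries

### 2.1 Drawings

A *drawing* maps vertices to distinct points of the plane and edges to segments, so that no edge contains a vertex other than its endpoints. Two edges *cross* if they intersect and have no common endpoint. A small perturbation does not change which pairs cross, so we always assume that no three vertices are collinear.

A set of edges is *plane* if no two of them cross. It is a *thrackle* if every two of them cross or share an endpoint. Thus $\mathrm{gt}(G)$ and $\mathrm{ga}(G)$ are the least numbers of plane sets and of thrackles, respectively, that partition the edges of some drawing of $G$.

**Fact 2.1.** *A plane bipartite graph on $n$ vertices has at most $2n$ edges. A straight-line thrackle on $n$ vertices has at most $n$ edges.*

The first statement follows from Euler's formula. The second is classical; see [PS11].

### 2.2 Bipartite Expansion

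We write $B=(X,Y)$ for a bipartite graph with sides $X$ and $Y$, and $\Gamma(A)$ for the neighborhood of a set $A$. The *density* of $A\subseteq X$ is $|A|/|X|$.

**Definition 2.2.** The graph $B$ is *$(q,\alpha)$-clustered* if $X$ can be partitioned into $q$ possibly empty sets, each with at most $\alpha|Y|$ neighbors. It is *$(\delta,\beta)$-expanding* if every $A\subseteq X$ of density at least $\delta$ has at least $\beta|Y|$ neighbors.

### 2.3 The Separator Gap

We use the sparsest cut theorem of [OAI26] in the following form.

**Theorem 2.3** ([Bon26, Lemma 3]). *For every integer $h_0\ge1$ there are a constant $W$ and a polynomial-time reduction from 3SAT to graphs with nonnegative rational edge weights $w$ of total at most $W$, such that the following holds. Let $V$ be the vertex set and $n=|V|\ge 2$.*

- **Yes.** *If the formula is satisfiable, some cut of weight at most $1$ has at least $n/40000$ vertices on each side.*
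- **No.** *Otherwise, $w(\partial S)\ge h_0|S|(n-|S|)/n^2$ for every $S\subseteq V$.*

It is convenient to remove the weights. Let $M=(V,E)$ be a multigraph without isolated vertices, with loops allowed. Every edge, including a loop, has two *half-edges*. Let $\mu$ be the distribution of the vertex at a uniformly random half-edge. Let $\mathrm{cut}(S)$ be the fraction of edges with exactly one end in $S$. Fix $\eta=1/80000$.

**Lemma 2.4.** *For every integer $h\ge2$ there is a $\theta\in(0,1/h]$ such that, given $M$, it is NP-hard to distinguish:*

- **Yes.** *Some $S$ with $\eta\le\mu(S)\le1-\eta$ has $\mathrm{cut}(S)\le\theta$.*
- **No.** *Every $S$ with $1/h\le\mu(S)\le1-1/h$ has $\mathrm{cut}(S)\ge h\theta$.*

*Proof.* Apply Theorem 2.3 with $h_0=16h^2$, taking $W$ to be an integer. Put
$$h_1=\max\{2h,1/\eta\},\qquad \theta=\frac{2}{h_1(W+1)}.$$
Replace each edge of weight $w$ by $\lceil n^2w\rceil$ parallel edges, and add $h_1(W+1)n$ loops at each vertex. There are $2n^2/\theta$ loops and at most $(W+1)n^2$ other edges. Hence $2n^2/\theta\le|E|\le4n^2/\theta$, and $\mu(S)$ differs from $|S|/n$ by at most $1/h_1$.

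In the Yes case, the promised cut contains at most $2n^2$ edges, and both sides have measure at least $\eta$.

In the No case, suppose $1/h\le\mu(S)\le1-1/h$. Both sides then have at least $n/(2h)$ vertices, so $w(\partial S)\ge h_0/(4h)=4h$. The cut contains at least $4hn^2\ge h\theta|E|$ edges. ∎

**Remark 2.5.** Lemma 2.4 also follows from the SSE Conjecture. Take the equivalent formulation of [RST12], as stated in [APW11, Section 2.4], with two parts, noise parameter $\epsilon$ and additive error $\epsilon$. The Yes case has a bisection with $\mathrm{cut}(S)\le2\epsilon$. In the No case, the Gaussian bound gives $\mathrm{cut}(S)\ge c_h\sqrt\epsilon-2\epsilon$ whenever $1/h\le\mu(S)\le1-1/h$, where $c_h>0$ depends only on $h$. Now take $\epsilon$ small and $\theta=2\epsilon$.

## 3 Overview of Reductions

We begin with a constant power of the vertex–edge incidence graph of $M$, in which a few coordinates are allowed to violate incidence. In the Yes case, we group tuples by how many of their coordinates lie in $S$, and each group has a small neighborhood. In the No case, the expansion of $M$ gives a concentration inequality much stronger than the one for arbitrary product spaces. The result is a gap between $(q,\gamma)$-clustered and $(\delta,1/2)$-expanding graphs, where $\delta$ may be chosen after $q$.

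The geometric argument needs expansion for sets of polynomially small density. We therefore amplify the gap until the number $Q$ of clusters exceeds the size of the right side, while sets of density $Q^{-12}$ still expand. Expander walks achieve this in polynomial time. A full product takes longer, but also increases the ratio between the neighborhood sizes.

Finally, we duplicate vertices and analyze drawings of the resulting graph.

## 4 Hardness For Bipartite Expansion

**Theorem 4.1.** *For every $\gamma>0$ there is an integer $q\ge2$ such that, for every $\delta\in(0,1)$, given a bipartite graph $B$, it is NP-hard to distinguish:*

- **Yes.** *$B$ is $(q,\gamma)$-clustered.*
- **No.** *$B$ is $(\delta,1/2)$-expanding.*

### 4.1 Reduction To Powers of the Incidence Graph

By Stirling's formula, there is a constant $C$ such that, for all $t\ge1$ and $p\in[\eta/2,1-\eta/2]$, every value of $\mathrm{Bin}(t,p)$ has probability at most $C/\sqrt t$. Fix an integer $g\ge(6C+2)/\gamma$ and put $q=2g^2+5$.

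Given $\delta$, choose an integer $h\ge\max\{g^3,1/\eta\}$ such that
$$\exp\bigl(3-\sqrt h/(2g^3)\bigr)\le\delta/2. \tag{1}$$
Let $\theta$ and $M=(V,E)$ be as in Lemma 2.4, and set $r=\lfloor1/(g^3\theta)\rfloor$ and $t=g^2r^2$. Since $\theta\le 1/h\le1/g^3$, we have $r\ge1$ and
$$\frac1{2g^3}\le\theta r\le\frac1{g^3}. \tag{2}$$

For $x\in V^t$ and $y\in E^t$, let $d(x,y)$ be the number of indices $i$ such that $x_i$ is not an end of $y_i$. Let $X$ be the set of $t$-tuples of half-edges, and let $Y=E^t$. We read each element of $X$ as the corresponding tuple of vertices, so a uniform element of $X$ has distribution $\mu^t$. The graph $B=(X,Y)$ joins $x$ to $y$ when $d(x,y)\le r$. It has polynomial size because $t$ is a constant.

**Lemma 4.2.** *If $M$ is a Yes instance, then $B$ is $(q,\gamma)$-clustered.*

*Proof.* Let $S$ be the promised set. Define the following counts:

- $s(x)$ is the number of coordinates of $x$ in $S$;
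- $s(y)$ is the number of coordinates of $y$ with both ends in $S$;
- $b(y)$ is the number of coordinates of $y$ with exactly one end in $S$.

If $x$ and $y$ are adjacent, then $|s(x)-s(y)|\le r+b(y)$.

Call $y$ *exceptional* if $b(y)>r$. By (2), the mean of $b(y)$ is at most $\theta t\le r/g$. So at most a $1/g$ fraction of $Y$ is exceptional. Every other neighbor $y$ of $x$ satisfies $|s(x)-s(y)|\le2r$.

For uniform $y$, the count $s(y)$ has distribution $\mathrm{Bin}(t,p)$, where $p=\mu(S)-\mathrm{cut}(S)/2$. Since $\theta\le\eta$, we have $p\in[\eta/2,1-\eta/2]$.

The first part of $X$ consists of all $x$ with $|s(x)-pt|>(g^2+2)r$. Its non-exceptional neighbors satisfy $|s(y)-pt|>g^2r=g\sqrt t$. By Chebyshev's inequality, they form at most a $1/g$ fraction of $Y$.

Divide the remaining range of $s(x)$ into $2g^2+4$ intervals of length $r$, and form one part for each interval. On the non-exceptional neighbors of such a part, $s(y)$ takes at most $5r+1\le6r$ values. These neighbors therefore form at most a $6rC/\sqrt t=6C/g$ fraction of $Y$.

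Including the exceptional vertices, each of the $q$ parts has at most $(6C+2)|Y|/g\le\gamma|Y|$ neighbors. ∎

Soundness rests on the following inequality, which we prove in Section 4.2. Write $\nu$ for the uniform measure on any power of $E$. Put $\lambda=\sqrt h\,\theta$, which is at most $1$, and let $d(x,R)=\min_{y\in R}d(x,y)$.

**Lemma 4.3.** *If $M$ is a No instance, then for every $j\ge0$ and every nonempty $R\subseteq E^j$,*
$$\nu(R)\cdot\mathbb E_{x\sim\mu^j}\,e^{\lambda d(x,R)}\le e^{3\theta^2j}.$$

**Lemma 4.4.** *If $M$ is a No instance, then $B$ is $(\delta,1/2)$-expanding.*

*Proof.* Let $A\subseteq X$ have density at least $\delta$, and let $R=Y\setminus\Gamma(A)$. We may assume $R\neq\emptyset$. Every $x\in A$ has $d(x,R)>r$, so Lemma 4.3 gives
$$\delta\,\nu(R)\le\exp\bigl(3\theta^2t-\sqrt h\,\theta r\bigr).$$
By (2), $\theta^2t=(g\theta r)^2\le1$ and $\theta r\ge1/(2g^3)$. By (1), the right side is at most $\delta/2$. Hence $\nu(R)\le1/2$. ∎

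Lemmas 2.4, 4.2 and 4.4 together prove Theorem 4.1.

### 4.2 Proof of Lemma 4.3

The expansion of $M$ enters only through an inequality in one coordinate.

**Claim 4.5.** *Let $\varphi:E\to[0,1]$, and let $\psi(v)$ be the minimum of $\varphi$ over the edges at $v$. Then*
$$\mathbb E_{v\sim\mu}\,e^{\lambda\psi(v)}\cdot\mathbb E_{y\in E}\,e^{-\lambda\varphi(y)}\le e^{3\theta^2}.$$

*Proof.* Let $m\in[0,1]$ be a median of $\psi$ under $\mu$. Put $f=\psi-m$ and $\Delta=\mathbb E_{uv\in E}|f(u)-f(v)|$.

For $\tau\in[0,1]$, let $S_\tau=\{v:\psi(v)>\tau\}$. The No condition implies
$$\min\{\mu(S_\tau),1-\mu(S_\tau)\}\le\frac1h+\frac{\mathrm{cut}(S_\tau)}{2h\theta}.$$
The left side integrates over $\tau$ to $\mathbb E|f|$, because $m$ is a median. The function $\mathrm{cut}(S_\tau)$ integrates to $\Delta$. Thus
$$\mathbb E|f|\le\frac1h+\frac{\Delta}{2h\theta}. \tag{3}$$

For an edge $y=uv$, we have $\varphi(y)-m\ge F(y)$, where $F(y)=\max\{f(u),f(v)\}$. Moreover,
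$$\mathbb EF=\mathbb Ef+\Delta/2,\qquad \mathbb Ef^2\le\mathbb E|f|,\qquad \mathbb EF^2\le2\,\mathbb E|f|.$$
For $|z|\le1$ we have $e^z\le1+z+z^2$. The product in the claim is therefore at most
$$\mathbb E\,e^{\lambda f}\cdot\mathbb E\,e^{-\lambda F}\le\exp\bigl(-\lambda\Delta/2+3\lambda^2\,\mathbb E|f|\bigr).$$
By (3), the exponent is at most
$$3\theta^2+\frac{\lambda\Delta}{2}\Bigl(\frac3{\sqrt h}-1\Bigr)\le3\theta^2.\qquad ∎$$

We prove Lemma 4.3 by induction on $j$. The case $j=0$ is trivial.

For $y\in E$, let $R_y=\{y'\in E^{j-1}:(y',y)\in R\}$. Let $\rho=\max_y\nu(R_y)>0$, and define
$$\varphi(y)=\min\Bigl\{1,\ \frac1\lambda\ln\frac{\rho}{\nu(R_y)}\Bigr\},$$
with $\varphi(y)=1$ when $R_y$ is empty. Then $\nu(R_y)\le\rho e^{-\lambda\varphi(y)}$ for every $y$, so
$$\nu(R)\le\rho\,\mathbb E_y\,e^{-\lambda\varphi(y)}. \tag{4}$$

Let $\psi$ be as in Claim 4.5. We claim that, for every vertex $v$,
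$$\mathbb E_{x'\sim\mu^{j-1}}\,e^{\lambda d((x',v),R)}\le e^{3\theta^2(j-1)}\,e^{\lambda\psi(v)}/\rho. \tag{5}$$

- If $\psi(v)<1$, choose an edge $y$ at $v$ with $\varphi(y)=\psi(v)$. Then $\nu(R_y)=\rho e^{-\lambda\psi(v)}$ and $d((x',v),R)\le d(x',R_y)$.
- If $\psi(v)=1$, choose any $y$ with $\nu(R_y)=\rho$. Then $d((x',v),R)\le d(x',R_y)+1$.

In both cases, (5) follows from the induction hypothesis applied to $R_y$. Average (5) over $v\sim\mu$, multiply by (4), and apply Claim 4.5. This completes the induction. ∎

## 5 Amplifying the Gap

Throughout this section, $\gamma$ is a constant and $q$ is given by Theorem 4.1. We apply that theorem with
$$\delta=q^{-24}/4.$$
Let $B=(X,Y)$ be the resulting graph, and let $n$ be the size of the 3SAT formula it came from. In the Yes case, let $X_1,\dots,X_q$ be the clusters.

### 5.1 Expander Walks

**Lemma 5.1.** *In polynomial time we can construct a bipartite graph $B'=(X',Y')$ and an integer $Q\ge2|Y'|$ of polynomial magnitude such that:*

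- **Yes.** *If $B$ is $(q,\gamma)$-clustered, then $B'$ is $(Q,\gamma)$-clustered.*
- **No.** *If $B$ is $(\delta,1/2)$-expanding, then $B'$ is $(Q^{-12},1/4)$-expanding.*

*Proof.* Let $k\ge1$ be the least integer with $q^k\ge2k|Y|$, and put $Q=q^k$. Then $k=O(\log n)$, and $Q$ is polynomial in $n$.

Take a regular multigraph on $X\times X$ of constant degree, whose symmetric transition matrix $P$ has all nontrivial eigenvalues of absolute value at most $\delta$. A constant power of the Margulis–Gabber–Galil graph has these properties [HLW06, Section 8]. Label each of its vertices by its first coordinate.

Let $X'$ be the set of walks with $k$ vertices, counted with edge multiplicities. There are polynomially many. Let $Y'=[k]\times Y$. A walk with labels $x_1,\dots,x_k$ is adjacent to $(i,y)$ when $x_i$ is adjacent to $y$ in $B$.

In the Yes case, group the walks by the sequence of clusters containing their labels. There are $q^k$ groups, and each has at most $k\gamma|Y|$ neighbors.

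In the No case, let $A\subseteq X'$, and let $A_i\subseteq X$ be the set of $i$th labels of walks in $A$. If at least $k/2$ of the sets $A_i$ have density at least $\delta$, then $|\Gamma(A)|\ge k|Y|/4$, as required.

Otherwise, there are $u>k/2$ indices $i_1<\dots<i_u$ at which $A_i$ has density below $\delta$. Let $\Pi_i$ be the coordinate projection onto the vertices with label in $A_i$. For $i<i'$ among these indices, write $P^{i'-i}$ as the averaging operator plus an operator of norm at most $\delta$. This gives $\|\Pi_iP^{i'-i}\Pi_{i'}\|\le2\delta$. With the normalized inner product, the density of $A$ is at most
$$\langle\mathbf 1,\Pi_{i_1}P^{i_2-i_1}\Pi_{i_2}\cdots\Pi_{i_u}\mathbf 1\rangle\le\delta(2\delta)^{u-1}\le(2\delta)^{k/2}<Q^{-12}.\qquad ∎$$

### 5.2 Products

**Lemma 5.2.** *For every integer $1\le\ell\le n$, in time $2^{O(\ell\log^2n)}$ we can construct a bipartite graph $B'=(X',Y')$ and an integer $Q$ with $\max\{2|Y'|,2^\ell\}\le Q\le2^{O(\ell\log n)}$ such that:*

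- **Yes.** *If $B$ is $(q,\gamma)$-clustered, then $B'$ is $(Q,\gamma^\ell)$-clustered.*
- **No.** *If $B$ is $(\delta,1/2)$-expanding, then $B'$ is $(Q^{-12},8^{-\ell})$-expanding.*

*Proof.* Let $k\ge4\ell$ be the least integer with $q^k\ge2(k|Y|)^\ell$. Then $k=O(\ell\log n)$. Put $Q=q^k$ and
$$X'=X^k,\qquad Y'=\{(I,y):I\subseteq[k],\ |I|=\ell,\ y\in Y^I\}.$$
Join $x$ to $(I,y)$ when $x_i$ is adjacent to $y_i$ for every $i\in I$. The size bounds are immediate.

In the Yes case, the $Q$ products $X_{a_1}\times\dots\times X_{a_k}$ partition $X'$. Each has at most $\gamma^\ell|Y'|$ neighbors.

For the No case, we define recursively when a set $A\subseteq X^k$ *branches on* $I\subseteq[k]$. With no coordinates, $A$ branches on $\emptyset$ if it is nonempty. Otherwise, let $A_x$ be the slice of $A$ with first coordinate $x$, regarded as a set of tuples indexed by $\{2,\dots,k\}$.

- If $1\notin I$, then $A$ branches on $I$ when some slice does.
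- If $1\in I$, then $A$ branches on $I$ when at least $\delta|X|$ slices branch on $I\setminus\{1\}$.

Three properties follow by induction on the number of coordinates.

(a) *If $A$ branches on $I$, it branches on every subset of $I$.* This is immediate from the definition.

(b) *If $A$ branches on $I$, then for at least a $2^{-|I|}$ fraction of $y\in Y^I$, some $x\in A$ has $x_i$ adjacent to $y_i$ for all $i\in I$.* If $1\notin I$, pass to a branching slice. If $1\in I$, the expansion of $B$ shows that at least half of the choices of $y_1$ are adjacent to some $x$ whose slice branches on $I\setminus\{1\}$. For each such $y_1$, apply the induction hypothesis to that slice.

(c) *The density of $A$ is at most $\sum_I\delta^{k-|I|}$, summed over the sets $I$ on which $A$ branches.* For $J\subseteq\{2,\dots,k\}$, let $p_J$ be the fraction of slices that branch on $J$. By induction, the density of $A$ is at most $\sum_Jp_J\delta^{k-1-|J|}$. If $p_J\ge\delta$, charge the term of $J$ to $I=J\cup\{1\}$. If $0<p_J<\delta$, charge it to $I=J$. In each case $A$ branches on $I$ and the term is at most $\delta^{k-|I|}$. No set $I$ is charged twice.

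Now suppose $A$ has density at least $Q^{-12}=2^k\delta^{k/2}$. By (c), it branches on some set $I^*$ with $|I^*|\ge k/2$. Since $k\ge4\ell$, at least a $4^{-\ell}$ fraction of the $\ell$-subsets of $[k]$ lie in $I^*$. Applying (a) and (b) to each of them gives $|\Gamma(A)|\ge8^{-\ell}|Y'|$. ∎

## 6 Hardness For Geometric Thickness and Antithickness

### 6.1 Reduction To Drawings

Let $B'=(X',Y')$ be a bipartite graph, let $Q\ge2|Y'|$, and put $H=Q|Y'|$. We construct a bipartite graph $G$ with sides
$$U=X'\times[2H^2],\qquad Z=Y'\times[Q].$$
A copy of $x$ is adjacent to a copy of $y$ exactly when $x$ and $y$ are adjacent in $B'$. Note that $|Z|=H$.

**Lemma 6.1.** *If $B'$ is $(Q,\alpha)$-clustered, then $\mathrm{bt}(G)\le2\alpha H$ and $\mathrm{ca}(G)\le2\alpha H$.*

*Proof.* Let $X'_1,\dots,X'_Q$ be the clusters. Let $U_a$ consist of all copies of elements of $X'_a$, and let $Z_b=Y'\times\{b\}$. Place the vertices on a circle in the order
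$$U_1,\dots,U_Q,\ Z_1,\dots,Z_Q.$$
For each $a$, number the elements of $\Gamma(X'_a)$ from $1$ to at most $\alpha|Y'|$. An edge from $U_a$ to $(y,b)$ has *type* $(a,b,j)$, where $j$ is the number of $y$ in $\Gamma(X'_a)$. All edges of one type share their endpoint in $Z$.

For book thickness, give this edge the color $(a+b,j)$. Two edges of the same color and different types can be named so that $a<a'$ and $b>b'$. They do not cross.

For convex antithickness, use the color $(a-b,j)$. Now two edges of the same color and different types can be named so that $a<a'$ and $b<b'$. They cross.

Each coloring uses at most $(2Q-1)\alpha|Y'|\le2\alpha H$ colors. ∎

The lower bound comes from the following general statement, which we prove in Section 6.2.

**Lemma 6.2.** *Let $G$ be a bipartite graph with nonempty sides $U$ and $Z$, where $|Z|=H\ge2$ and $2H^2$ divides $|U|$. Suppose that every subset of $U$ of density at least $1/(18H^6)$ has at least $D$ neighbors. Then $\mathrm{gt}(G)\ge D/4$ and $\mathrm{ga}(G)\ge D/2$.*

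**Lemma 6.3.** *If $B'$ is $(Q^{-12},\beta)$-expanding, then the graph $G$ constructed above has $\mathrm{gt}(G)\ge\beta H/4$ and $\mathrm{ga}(G)\ge\beta H/4$.*

*Proof.* Since $H\le Q^2/2$, we have $18H^6<Q^{12}$. A subset of $U$ of density at least $1/(18H^6)$ therefore projects to a subset of $X'$ of density at least $Q^{-12}$. It is adjacent to all $Q$ copies of at least $\beta|Y'|$ elements of $Y'$. Apply Lemma 6.2 with $D=\beta H$. ∎

*Proof of Theorems 1.1, 1.2 and 1.3.* Lemmas 6.1 and 6.3 give the same bounds for both pairs of parameters, so we treat them together.

For a constant factor $K$, choose $\gamma<1/(32K)$. Apply Theorem 4.1, Lemma 5.1 and the construction above, which takes polynomial time. Put $T=2\gamma H$. In the Yes case, $\mathrm{bt}(G)$ and $\mathrm{ca}(G)$ are at most $T$. In the No case, $\mathrm{gt}(G)$ and $\mathrm{ga}(G)$ are at least $H/16>KT$.

For the almost polynomial factor, we may assume $\epsilon\le1$. Choose $\gamma=1/16$, and use Lemma 5.2 with $\ell=\lceil n^{\epsilon/2}\rceil$. The upper bound in the Yes case is $2\cdot16^{-\ell}H$, and the lower bound in the No case is $8^{-\ell}H/4$. Their ratio is $2^{\ell-3}$.

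The number $N$ of vertices of $G$ satisfies $\ell\le\log_2N=O(\ell\log^2n)$. The first inequality gives $\log n=O_\epsilon(\log\log N)$. The second then gives
$$\ell=\Omega_\epsilon\bigl(\log N/(\log\log N)^2\bigr).$$
So for a sufficiently small $a>0$ and all large $n$, an $N^{a/(\log\log N)^2}$-approximation distinguishes the two cases. This would decide 3SAT in time $2^{O(n^{\epsilon/2}\log^2n)}=O(2^{n^\epsilon})$, a contradiction. ∎

### 6.2 Proof of Lemma 6.2

Fix a drawing of $G$ with no three vertices collinear. Seen from any $z\in Z$, the points of $U$ lie on distinct lines. We can therefore choose $2H^2$ lines through $z$ that avoid $U$ and divide the plane into $2H^2$ open double wedges, each containing exactly $|U|/(2H^2)$ points of $U$.

Do this for every $z\in Z$, and add the line through each pair of points of $Z$. In total there are at most $3H^3$ lines, and none contains a point of $U$. Their arrangement has at most $9H^6$ faces, which are open convex sets. For each $z$, every face lies inside a single double wedge at $z$.

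Call a face *heavy* if it contains at least $|U|/(18H^6)$ points of $U$. Fewer than $|U|/2$ points of $U$ lie in faces that are not heavy.

**Claim 6.4.** *There are heavy faces $F_1,\dots,F_H$ that, for every $z\in Z$, lie in pairwise different double wedges at $z$.*

*Proof.* Suppose $j<H$ faces have been chosen. Over all $z\in Z$, they lie in a total of $jH$ double wedges. These contain at most $jH|U|/(2H^2)<|U|/2$ points of $U$. Hence some point of $U$ lies in a heavy face and in none of these double wedges. Take its face as $F_{j+1}$. ∎

**Claim 6.5.** *Let $i\ne j$, and let $z,z'\in Z$ be distinct. Whether the segments $xz$ and $x'z'$ cross is the same for all $x\in U\cap F_i$ and $x'\in U\cap F_j$.*

*Proof.* Whether they cross is determined by the orientations of the four triples
$$(z,z',x),\qquad(z,z',x'),\qquad(z,x,x'),\qquad(z',x,x').$$
Let $(x,x')$ range over the connected set $F_i\times F_j$. The first two triples are never collinear, because the line $zz'$ belongs to the arrangement. The last two are never collinear, by Claim 6.4. All four orientations are therefore constant. ∎

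Choose a representative $p_i\in U\cap F_i$ for each $i$, and consider a coloring of the edges of $G$ with $\chi$ colors. For each color $c$, define a straight-line bipartite graph $G_c$ on the $2H$ points $\{p_1,\dots,p_H\}\cup Z$. It contains $p_iz$ when some edge of color $c$ joins $z$ to $U\cap F_i$. We call such an edge a *witness* for $p_iz$.

Since every $F_i$ is heavy,
$$\sum_c|E(G_c)|\ \ge\ \sum_{i=1}^H|\Gamma(U\cap F_i)|\ \ge\ HD. \tag{6}$$

Take two edges of $G_c$ without a common endpoint. Their witnesses also have no common endpoint. By Claim 6.5, the two edges cross exactly when their witnesses do.

If every color class of $G$ is plane, then every $G_c$ is plane. By Fact 2.1 it has at most $4H$ edges, and (6) gives $\chi\ge D/4$.

If every color class is a thrackle, then every $G_c$ is a thrackle. It has at most $2H$ edges, and (6) gives $\chi\ge D/2$. ∎

## 7 Conclusion and Open Problems

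We have shown that geometric thickness and geometric antithickness admit no constant-factor approximation unless P = NP, and no $N^{a/(\log\log N)^2}$-approximation under the Exponential Time Hypothesis. Requiring straight edges thus turns thickness from a parameter with a simple constant-factor approximation into a highly inapproximable one.

Several questions remain.

1. Is geometric thickness NP-hard to approximate within $N^c$ for some $c>0$? Our method would give this if the ratio $\beta/\alpha$ in Section 6 could be made polynomial by a polynomial-time reduction.

2. Our instances have large geometric thickness even in the Yes case. Is it hard to distinguish geometric thickness bounded by a fixed constant from geometric thickness above an arbitrarily large constant?

3. The graphs we construct have large degrees. Does the hardness persist for bounded degree, where geometric thickness is still unbounded [BMW06]?
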